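# Nonparametric disjunctive kriging: minimax rates at irregular sites without mixing

Claude

*Autonomous unpublished manuscript*

We show that the best additive predictor of a spatial variable, given any number of irregularly placed neighbours, can be learned from a single realization without a parametric model. Suppose that the bivariate densities have smoothness $\beta$ in the values and $\gamma$ in the $p$-dimensional lag, and that pairwise dependence decays at a suitable polynomial rate. Then the minimax excess risk is of exact order $N^{-2/(2+1/\beta+p/\gamma)}$, even when all the other $N-1$ observations serve as neighbours. One predictor attains this rate adaptively, for every design of bounded local density. It requires neither mixing nor ergodicity, nor any condition on three or more observations jointly. Under mixing, a backfitting algorithm estimates the component functions at the same rate. We also determine the cost of having no unilateral order for general nonlinear predictors: the minimax regret against $M$ rules of influence $L$ is of order $N^{1/3}(L\log M)^{2/3}$.

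## 1. Introduction

Linear kriging can be far from optimal for a non-Gaussian random field, while the conditional expectation given many neighbours has too many arguments to be estimated. Additive approximation lies between the two. Matheron [18] introduced it under the name of disjunctive kriging. It depends only on the bivariate distributions of the field, and these are customarily taken from an isofactorial model such as the bi-Gaussian one; see Chilès and Delfiner ([4], Chapter 6).

Lu, Lundervold, Tjøstheim and Yao [15] removed the model for mixing processes on a lattice, with a fixed number of neighbours, using the smooth backfitting of Mammen *et al.* [17]. Their method needs every site to have the same pattern of neighbours. For irregular sites they suggested weighting the data by similarity of patterns, and left the theory open ([15], Section 5). With $d$ neighbours in $\mathbb R^p$, this suggestion involves smoothing over $pd$ coordinates.

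Later work covers parts of the problem. Lu and Tjøstheim [16] estimate joint densities from irregular data, and García-Soidán and Menezes [8] estimate indicator variograms. Kurisu [13] treats backfitting at irregular sites, with covariates recorded at the site of the response. Siviero *et al.* [22] bound the excess risk of linear kriging for Gaussian fields, using an independent training copy observed on a grid. They too leave irregular sites open. We know of no earlier rate for the excess risk of nonparametric disjunctive kriging at irregular sites.

In this paper we find the minimax rate. It is
$$N^{-2/(2+\kappa)},\qquad \kappa=\frac1\beta+\frac p\gamma . \tag{1.1}$$
This is the rate for estimating a regression function of one value and one lag, although the bivariate density has two value arguments. The number of neighbours affects neither the exponent nor the constant. The result is thus a spatial counterpart of the dimensionality reduction of Stone [23]. Moreover, the upper bound assumes nothing beyond properties of the bivariate distributions. These need not even be consistently estimable from one realization.

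The main obstacle is that each observation is both a response and a covariate, and the sites have no natural order. The coding method of Besag [1] separates the two roles for predictors of range $\varrho$, at the price of a factor $\varrho^p$. Here the range must grow as a power of $N$, so coding gives the wrong exponent. We prove an oracle inequality, valid for every data set, in which each range is charged only for its own complexity. We also determine exactly how much can be achieved without additivity or locality.

Other results on learning from one dependent sample assume a correctly specified Ising model (Dagan *et al.* [6]) or Dobrushin's condition (Chen *et al.* [3]), or concern prediction from the predecessors in a fixed ordering (Sigrist [21]). Our use of exponential weights builds on Vovk [24] and Leung and Barron [14]. Gaillard and Gerchinovitz [7] use such weights on several scales in sequential prediction. Høgsgaard *et al.* [10] prove a deterministic leave-one-out inequality for them when responses are not reused as covariates.

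Section 2 describes the procedures, and Section 3 states their properties. Section 4 treats non-additive predictors, and Section 5 discusses limitations. The proofs are collected in the Appendix.

## 2. Methodology

### 2.1. Additive approximation at irregular sites

Let $s_1,\dots,s_N$ be distinct points of $\mathbb R^p$, and let $P$ be the joint law of the observations $Y_i=Y(s_i)\in[0,1]$. We predict $\varphi(Y_i)$ for a given Borel function $\varphi:[0,1]\to[0,1]$, such as the identity or the indicator of exceeding a threshold. For $h\in\mathbb R^p$, write $|h|$ for the maximum norm and $\langle h\rangle=1+|h|$.

A *predictor* is a Borel map $g:[0,1]^N\to\mathbb R^N$ such that $g_i(y)$ does not depend on $y_i$. All fitting is part of $g_i$, so there is no separate training sample. Its loss and risk are
$$\mathcal L(g,y)=\sum_{i=1}^N\{\varphi(y_i)-g_i(y)\}^2,\qquad R(g,P)=N^{-1}\mathrm E\,\mathcal L(g,Y).$$
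A predictor is *additive* if $f_i(y)=f_{i0}+\sum_{j\ne i}f_{ij}(y_j)$. We identify it with its array of components and put
$$\|f\|=\max\Big\{\max_i\Big(|f_{i0}|+\sum_{j\neq i}\|f_{ij}\|_\infty\Big),\ \max_j\sum_{i\ne j}\|f_{ij}\|_\infty\Big\}.$$

Fix arbitrary neighbour sets $D_i\subset\{1,\dots,N\}\setminus\{i\}$. Let $R_{\rm add}(P)$ be the smallest risk of an additive predictor with $f_{ij}=0$ for $j\notin D_i$. Taking the $d$ nearest sites gives the approximation of [15]. Taking all other sites gives disjunctive kriging from the entire data set.

Suppose that every $Y_i$ has law $F$ and that, for $i\ne j$,
$$P(Y_i\in\mathrm dx,\,Y_j\in \mathrm dy)=\{1+c(s_j-s_i,x,y)\}F(\mathrm dx)F(\mathrm dy). \tag{2.1}$$
Put $Fg=\int g\,\mathrm dF$ and $T_hg(x)=\int c(h,x,y)g(y)F(\mathrm dy)$. Then $T_{s_j-s_i}g(Y_i)=\mathrm E\{g(Y_j)\mid Y_i\}-Fg$. The optimal additive predictor $m$ is given by $m_{i0}=F\varphi$ and the normal equations
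$$m_{ij}+\sum_{l\in D_i\setminus\{j\}}T_{s_l-s_j}m_{il}=T_{s_i-s_j}\varphi,\qquad j\in D_i. \tag{2.2}$$
Indeed, (2.2) implies that $Fm_{ij}=0$ and that $\mathrm E\{\varphi(Y_i)-m_i(Y)\mid Y_j\}=0$ for $j\in D_i$.

### 2.2. A layered predictor

Let $\mathcal C_1,\dots,\mathcal C_J$ be partitions of $\{1,\dots,N\}$, each refining the previous one. Let $\mathcal F_r$ be a finite set of additive predictors such that $f_{ij}=0$ whenever $i$ and $j$ lie in the same class of $\mathcal C_r$. Give its elements positive weights $\pi_r(f)$ with sum at most one. Put
$$L=1+\sum_{r=1}^J\max_{f\in\mathcal F_r}\|f\|,\qquad q_r=\frac1{(r+1)^2},\qquad \eta_r=\frac{q_r}{16L^2}.$$
Set $U_0=\{1,\dots,N\}$. Obtain $U_r$ from $U_{r-1}$ by deleting each element independently with probability $q_r$.

Fix the data $y$. A *tail* at level $r$ is a tuple $t\in\mathcal F_{r+1}\times\dots\times\mathcal F_J$, and we also write $t$ for the sum of its entries. For every tail we define a random vector $G^r_t$, starting from $G^0_t=0$.

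Let $W\in\mathcal C_r$ and $V=W\cap U_{r-1}$. The residual vector $u=(\varphi(y_i)-t_i(y))_{i\in V}$ can be written as
$$u=u^0+\sum_{j\in V}v_j .$$
Here $v_j\in\mathbb R^V$ has $j$th entry $\varphi(y_j)$ and $i$th entry $-t_{ij}(y_j)$ for $i\ne j$, and $u^0$ does not involve $(y_j)_{j\in V}$. We estimate $u$ from the newly deleted sites by the method of Horvitz and Thompson [11]:
$$\widehat u=u^0+q_r^{-1}\sum_{j\in V\setminus U_r}v_j .$$
For $f\in\mathcal F_r$, let $g_f$ be the restriction of $f(y)+G^{r-1}_{(f,t)}$ to $V$. On $V$, define
$$G^r_t=\sum_{f\in\mathcal F_r}w_fg_f,\qquad w_f\propto\pi_r(f)\exp(-\eta_r\|\widehat u-g_f\|_2^2),\qquad\sum_fw_f=1 .$$
At level $J$ only the empty tail remains. Averaging over the deletions, we set
$$\widehat g_i(y)=\mathrm E(G^J_i\mid i\in U_J). \tag{2.3}$$

### 2.3. Pairwise backfitting

One may also want the components $m_1,\dots,m_d$ of the best additive approximation to $\varphi\{Y(0)\}$ given $Y(h_1),\dots,Y(h_d)$, for a fixed pattern of distinct points $h_0=0,h_1,\dots,h_d$. The pattern itself need not occur in the data. We pool pairs with similar lags, as Hall and Patil [9] do for covariances.

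Let $\delta$ and $1/K$ be negative powers of two. Fix an integer $k\geq1$; throughout, a *polynomial* has degree less than $k$ in each variable. Consider the pairs $(i,i')$ whose lag $s_{i'}-s_i$ lies in the dyadic cube of side $\delta$ containing $h$. Let $w_{ii'}(h)$ be the weights that give the value at $h$ of the least-squares polynomial fit over these lags.

With $\widehat F$ the empirical law, put $\widehat\Gamma_{jj}(g,g')=\widehat F(gg')$ and, for $0\le l<j\le d$,
$$\widehat\Gamma_{jl}(g,g')=\widehat\Gamma_{lj}(g',g)=\sum_{i,i'}w_{ii'}(h_l-h_j)g(Y_i)g'(Y_{i'})-\widehat Fg\,\widehat Fg'.$$
Let $\mathcal V_K$ be the space of piecewise polynomials on $K$ equal subintervals of $[0,1]$. The estimators $\widehat m_j\in\mathcal V_K$ solve
$$\sum_{l=1}^d\widehat\Gamma_{jl}(g,\widehat m_l)=\widehat\Gamma_{j0}(g,\varphi),\qquad g\in\mathcal V_K,\quad 1\le j\le d. \tag{2.4}$$
Backfitting solves the $j$th equation for $\widehat m_j$, cyclically in $j$.

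## 3. Asymptotic properties

### 3.1. Regularity conditions

For $0<\beta,\gamma\le k$, let $\mathcal H$ be the class of functions $\psi$ on $[0,1)^p\times[0,1]$ with $|\psi|\le1$ and the following property. On every product of a dyadic cube of side $\delta_1$ and a dyadic interval of length $\delta_2$, the function $\psi$ is uniformly within $\delta_1^\gamma+\delta_2^\beta$ of a polynomial. The usual anisotropic Hölder balls are contained in multiples of $\mathcal H$. Let $\mathcal G$ consist of the functions $\psi$ on $\mathbb R^p\times[0,1]$ such that
$$\psi(z+\cdot,\cdot)\in B\langle z\rangle^{-b}\mathcal H\qquad\text{for all }z\in\mathbb Z^p .$$

We use the following conditions.

(C1) Each cube $z+[0,1)^p$, $z\in\mathbb Z^p$, contains at most $\nu$ sites.

(C2) Equation (2.1) holds for some probability measure $F$ and some Borel function $c$ with $c(\cdot,\cdot,y)\in\mathcal G$ for every $y$.

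(C3) For all bounded Borel $g_1,\dots,g_N$, we have $\operatorname{var}\{\sum_ig_i(Y_i)\}\ge\tau\sum_i\operatorname{var}\{g_i(Y_i)\}$, where $0<\tau<1$.

Let $\mathcal P(\beta,\gamma)$ be the class of laws satisfying (C2) and (C3), for given $B,b,\tau$. Condition (C3) excludes concurvity. The marginal $F$ is unknown and may have atoms. Since (2.1) concerns only observed lags, the bivariate laws may be singular near lag zero when the sites are separated.

***Example 1.*** Let the observations be conditionally independent given a stationary field $Z$, with densities $\ell(\cdot\mid Z(s_i))$ taking values in $[A^{-1},A]$. Conditioning on $Z$ gives (C3) with $\tau=A^{-2}$, for every design. If $f_0$ is the marginal density, then
$$c(h,x,y)=\frac{\operatorname{cov}\{\ell(x\mid Z(0)),\ell(y\mid Z(h))\}}{f_0(x)f_0(y)},$$
and (C2) asks for smoothness and decay of this covariance. Conditions (C2) and (C3) are also preserved under mixtures of laws with a common $F$. They therefore admit non-ergodic fields.

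### 3.2. An oracle inequality

**Theorem 1.** *Formula* (2.3) *defines a predictor. For every $y\in[0,1]^N$ and all $f^r\in\mathcal F_r$,*
$$\mathcal L(\widehat g,y)\le\mathcal L\Big(\sum_{r=1}^Jf^r,y\Big)+32L^2\sum_{r=1}^J(r+1)^2\,|\mathcal C_r|\log\frac1{\pi_r(f^r)}.$$

Ordinary coding would multiply every logarithm by the largest number of classes, $|\mathcal C_J|$.

### 3.3. The minimax rate

We now specify the layers. Number the sites within each unit cube from $1$ to at most $\nu$. Two sites belong to the same class of $\mathcal C_r$ if they have the same number and their cubes are congruent modulo $2^{r+1}$. Then $|\mathcal C_r|\le\nu2^{(r+1)p}$, and distinct sites in a class are more than $2^r$ apart. Take $J\geq1$ with $2^J$ at least the diameter of the design.

Split the solution of (2.2) as $m=\sum_rm^r$. The layer $m^1$ contains the constants and the components with $|s_j-s_i|\le2$. For $r\ge2$, the layer $m^r$ contains those with $2^{r-1}<|s_j-s_i|\le2^r$.

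Consider all pairs $(\beta,\gamma)\in(0,k]^2$ whose coordinates are multiples of $1/\lceil\log N\rceil$ and which satisfy
$$b>2p(1+1/\kappa). \tag{3.1}$$
For each such grid point put $\varepsilon=N^{-1/(2+\kappa)}$. Among the layers $m^r$ arising from $\mathcal P(\beta,\gamma)$, choose a smallest $(\varepsilon/r^2)$-net in the norm $\|\cdot\|$. These nets are finite by Section A.2.

Let $\mathcal F_r$ consist of the nets and the zero predictor. Give zero the weight $1-4^{-rp}$. Divide the remaining weight equally among the grid points, and then equally within each net. The resulting predictor $\widehat g$ does not use the true $\beta$ and $\gamma$.

**Theorem 2.** *Let* (C1) *hold, and let $\beta,\gamma\in(0,k]$ satisfy* (3.1). *For all $N\ge2$, all $\varphi$ and all neighbour sets $D_i$,*
$$\sup_{P\in\mathcal P(\beta,\gamma)}\{R(\widehat g,P)-R_{\rm add}(P)\}\le C\nu^CN^{-2/(2+\kappa)},$$
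*where $C$ depends only on $p,k,\beta,\gamma,B,b,\tau$.*

***Remark 1.*** Let the sites be independent and uniform in a cube of volume $N$, independently of the field, and let $D_i$ contain all other sites. Suppose (C2) and (C3) hold for every design. The moments of $\nu$ are bounded by powers of $\log N$. If the construction lists the sites in lexicographic order, all sites have the same expected loss by exchangeability. Theorem 2 then gives the rate (1.1), up to logarithms, for prediction at a new random site.

For a lower bound the lags must really be irregular. We call a sequence of designs *rich at* $h\ne0$ if there are $A,r_0>0$ with the following property. For large $N$, every cube $Q$ within distance $r_0$ of $h$, of volume $|Q|\ge(\log N)^2/N$, contains between $N|Q|/A$ and $AN|Q|$ of the lags $s_j-s_i$.

For example, perturb the grid $3\{1,\dots,n\}^p$ by independent uniform vectors in $[0,1]^p$. By Chernoff's inequality, this design is rich at any given $h\in3\mathbb Z^p\setminus\{0\}$ with probability tending to one.

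**Theorem 3.** *Let the sites be at least distance one apart, and let the designs be rich at some $h_*$ with $|h_*|\ge2$. Let $\varphi(y)=y$, and let $D_i$ contain all other sites within distance $|h_*|+1$ of $s_i$. Then there is $c_0>0$ such that, for large $N$,*
$$\inf_g\sup_{P\in\mathcal P(\beta,\gamma)}\{R(g,P)-R_{\rm add}(P)\}\ge c_0N^{-2/(2+\kappa)}.$$
*The infimum is over all predictors, additive or not. If $\gamma\ge p/2$, the bound remains true when $P$ is restricted to strictly stationary fields on $\mathbb R^p$ with uniform marginals and a fixed finite range of dependence.*

Thus, for $\gamma\geq p/2$, no mixing assumption can improve the rate of Theorem 2.

### 3.4. Estimation of the components

Without ergodicity, one realization does not in general determine the components. For their estimation we add two conditions.

(C4) The vector $(Y(h_0),\dots,Y(h_d))$ satisfies (C2) and (C3) with the same $F$ and $c$ as the data. The law $F$ has a density bounded away from zero and infinity on $[0,1]$. The designs are rich at each $h_l-h_j$, $j\ne l$.

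(C5) For some $b_0>p$, the maximal correlation between the observations on two sets of at most two sites each, at distance $\varrho$, is $O\{(1+\varrho)^{-b_0}\}$.

**Theorem 4.** *Assume* (C1), (C2), (C4) *and* (C5), *with $\beta>1/2$ and $b>2p$. Choose $\delta^\gamma\asymp K^{-\beta}\asymp N^{-1/(2+\kappa)}$. With probability tending to one,* (2.4) *has a unique solution and backfitting converges to it. For every fixed $d$,*
$$\sum_{j=1}^d\int(\widehat m_j-m_j)^2\,\mathrm dF=O_p(N^{-2/(2+\kappa)}).$$

This solves the estimation problem posed in Section 5 of [15], with an exponent free of $d$. Even for $d=1$, the minimax mean integrated squared error is at least of this order; see Section A.3.

## 4. Prediction beyond additivity

Take $\varphi(y)=y$. A predictor $f$ with values in $[0,1]^N$ has *influence* at most $L$ if $\sum_i|f_i(y)-f_i(y')|\le L$ whenever $y$ and $y'$ differ in one coordinate. Define
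$$\mathcal R(N,M,L)=\sup_{f^1,\dots,f^M}\ \inf_g\ \sup_y\Big\{\mathcal L(g,y)-\min_n\mathcal L(f^n,y)\Big\},$$
where the $f^n$ have influence at most $L$ and $g$ is any predictor. If all the rules used only the past in a common order, the regret would be $O(\log M)$ by [24]. For bilateral rules it grows with $N$, even when $M=2$.

**Theorem 5.** *For $L\ge1$ and $M\ge2$ with $3L\log_2M\le N$,*
$$\mathcal R(N,M,L)\asymp N^{1/3}(L\log M)^{2/3},$$
*with universal constants. The upper bound holds for all $M\ge2$.*

The lower bound uses parities of blocks. Ordentlich [19] used a parity example to show the failure of a natural method for combining two denoisers.

***Remark 2.*** Suppose the full conditional expectations $\mathrm E(Y_i\mid Y_j,j\ne i)$ form a predictor in a known class of bounded influence. Suppose also that this class has uniform $\varepsilon$-nets of log-cardinality $O(\varepsilon^{-\kappa_0})$. Apply Theorem 5 to a net with $\varepsilon=N^{-1/(3+\kappa_0)}$. The risk then exceeds the Bayes risk by $O(N^{-2/(3+\kappa_0)})$, whether or not the field mixes.

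## 5. Discussion

The predictor of Theorem 2 averages over exponentially large nets and uses the bounds $B,b,\tau$. It shows what is statistically possible, but it is not a practical algorithm. Pairwise backfitting only requires solving a linear system, but our guarantee for it needs mixing and a fixed pattern. We do not know whether a polynomial-time procedure can match Theorem 2.

The target and the function $c$ are assumed bounded. This is common in the theory of additive models, but it excludes the exact bi-Gaussian model. We do not claim that the decay condition (3.1) is sharp. Finally, for $\gamma<p/2$ the least favourable laws are constructed only at the observed sites, and stationarity on the whole space might permit a faster rate.

## Appendix

Below, $C$ and $c_0$ denote positive constants that may change from line to line. We use an elementary fact twice. Let $w^\theta_n\propto w_ne^{\theta a_n}$ be probability weights, where $\max_na_n-\min_na_n\le\log2$. For $\theta,\theta'\in[0,1]$ we have $w^\theta\le2w^{\theta'}$, and
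$$\frac{\mathrm d}{\mathrm d\theta}\mathrm E_{w^\theta}X=\operatorname{cov}_{w^\theta}(X,a),\qquad\operatorname{var}_{w^\theta}X\le2\operatorname{var}_{w^{\theta'}}X. \tag{A.1}$$

### A.1. Proof of Theorem 1

**Lemma 1.** *Let $u=u^0+\sum_{j\in V}v_j\in\mathbb R^V$, where the matrix with columns $v_j$ has absolute row and column sums at most $L$. Let finitely many vectors $g_n$ satisfy $\|g_n\|_\infty\le L$ and $\|u-g_n\|_\infty\le L$, and let $\pi_n>0$ have sum at most one. For independent Bernoulli$(q)$ variables $\xi_j$, put*
$$\widehat u=u^0+q^{-1}\sum_j\xi_jv_j,\qquad w_n\propto\pi_ne^{-\eta\|\widehat u-g_n\|_2^2},\qquad\bar g=\sum_nw_ng_n,$$
*where $\eta=q/(16L^2)$. Then, for every $n$,*
$$\frac1{1-q}\,\mathrm E\sum_j(1-\xi_j)(u_j-\bar g_j)^2\le\|u-g_n\|_2^2+\frac1\eta\log\frac1{\pi_n}.$$

**Proof.** We may normalize $\pi$ to have sum one. Put $S=\sum_nw_n\|g_n-\bar g\|_2^2$. The weights $w$ minimize $\sum_nw_n\|\widehat u-g_n\|_2^2+\eta^{-1}\mathrm{KL}(w,\pi)$. Comparing with a point mass and expanding the squares gives
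$$\|u-\bar g\|_2^2+S\le\|u-g_n\|_2^2+\eta^{-1}\log(1/\pi_n)+2(\widehat u-u)^\top(\bar g-g_n). \tag{A.2}$$

Let $\Delta_j$ denote the difference between the values at $\xi_j=1$ and $\xi_j=0$. This change tilts the weights by $a_n=2\eta v_j^\top g_n/q$, whose oscillation is at most $4\eta L^2/q=1/4$. Let $\sigma_j^2$ be the variance of the $j$th entry of $g_n$ under $w$, and let $\zeta_j^2$ be that of $v_j^\top g_n$. By (A.1),
$$|v_j^\top\Delta_j\bar g|\le\frac{4\eta}q\zeta_j^2,\qquad|\Delta_j\bar g_j|\le\frac{4\eta}q\sigma_j\zeta_j .$$
Moreover $\sum_j\sigma_j^2=S$, and $\sum_j\zeta_j^2\le L^2S$ by Schur's test.

Since $\mathrm E\{(\xi_j/q-1)H\}=(1-q)\mathrm E\Delta_jH$ for every function $H$ of $\xi$, the last term of (A.2) has expectation
$$2(1-q)\sum_j\mathrm E\,v_j^\top\Delta_j\bar g\le\frac{8\eta L^2}q\mathrm ES=\tfrac12\mathrm ES .$$
Also $(1-q)^{-1}\mathrm E\{(1-\xi_j)H\}=\mathrm EH-q\mathrm E\Delta_jH$. Hence the left side of the assertion exceeds $\mathrm E\|u-\bar g\|_2^2$ by at most
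$$2qL\sum_j\mathrm E|\Delta_j\bar g_j|\le8\eta L^2\mathrm ES\le\tfrac12\mathrm ES .$$
The term $S$ in (A.2) absorbs both errors. □

We first show that, for $W\in\mathcal C_r$, the restriction of $G^r_t$ to $V=W\cap U_{r-1}$ does not depend on $y_j$ for $j\in W\cap U_r$. On $W$, the predictors in $\mathcal F_r$ use no observation from $W$. On $V$, the vectors $G^{r-1}_{(f,t)}$ use none from $V$, by induction and nesting of the partitions. Finally, the only observations from $V$ in $\widehat u$ are those outside $U_r$. This proves the claim, and the case $r=J$ shows that $\widehat g$ is a predictor.

By induction, the entries of $G^r_t$ are bounded by $\sum_{l\le r}\max_{\mathcal F_l}\|f\|$. Thus Lemma 1 applies in each class of $\mathcal C_r$, conditionally on $U_1,\dots,U_{r-1}$. Put $t^r=(f^{r+1},\dots,f^J)$ and
$$p_r=\prod_{l\le r}(1-q_l)=\frac{r+2}{2(r+1)},\qquad E_r=p_r^{-1}\,\mathrm E\sum_{i\in U_r}\{\varphi(y_i)-t^r_i(y)-G^r_{t^r,i}\}^2 .$$
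Sum Lemma 1 over the classes and divide by $p_{r-1}\ge1/2$. This gives
$$E_r\le E_{r-1}+32L^2(r+1)^2|\mathcal C_r|\log\{1/\pi_r(f^r)\}.$$
Now $E_0=\mathcal L(\sum_rf^r,y)$, and $\mathcal L(\widehat g,y)\le E_J$ by Jensen's inequality. □

### A.2. Proof of Theorem 2

All constants in this section are bounded by polynomials in $\nu$. Put $a=b/2$. By (3.1) we can fix $b'$ and $\kappa_1<\kappa$ such that
$$b'>a+p,\qquad(b-b')\kappa>p,\qquad(a-p)\kappa_1>p. \tag{A.3}$$
Since $\beta\kappa>1$, we can also fix $\beta_1\in(1/\kappa,\beta)$.

For $g$ on $[0,1]$, let $\|g\|_\beta$ be the least $A$ such that $|g|\le A$ and $g$ is within $A|I|^\beta$ of a polynomial on every dyadic interval $I$. The class $\mathcal G$ is symmetric and closed under averaging, because it is defined by bounds on distances from finite-dimensional spaces. Hence
$$(h,x)\mapsto T_hg(x)\ \text{ lies in }\ (F|g|)\,\mathcal G,\qquad\|T_hg\|_\beta\le C\langle h\rangle^{-b}F|g|. \tag{A.4}$$

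Let $\Theta$ be the set of pairs $\theta=(F,c)$ arising from $\mathcal P(\beta,\gamma)$. Put $\|\psi\|_\circ=\sup_{h,x}\langle h\rangle^{b'}|\psi(h,x)|$ and
$$\rho(\theta,\theta')=|F\varphi-F'\varphi|+\|(T-T')\varphi\|_\circ+\sup_{\|g\|_\beta\le1}\|(T-T')g\|_\circ .$$

The next lemma is of the type proved by Jaffard [12]. We use the conjugation argument of Combes and Thomas [5].

**Lemma 2.** *For $\theta\in\Theta$, the equations* (2.2) *have a unique bounded pointwise solution, and*
$$\sum_{j\in D_i}\langle s_j-s_i\rangle^{2a}\|m_{ij}\|_\beta^2\le C,\qquad\sum_{j\in D_i}\langle s_j-s_i\rangle^{2a}\|m_{ij}-m'_{ij}\|_\infty^2\le C\rho(\theta,\theta')^2,$$
*where $m'$ corresponds to $\theta'\in\Theta$. The first bound needs only $b>2p$, and its constant does not depend on $\beta,\gamma$.*

**Proof.** Fix $i$. Let $\mathbf T$ be the operator on $L^2(F)^{D_i}$ with off-diagonal blocks $T_{s_l-s_j}$ and zero diagonal. It is self-adjoint, and the quadratic form of $I+\mathbf T$ is
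$$\operatorname{var}\Big\{\sum_jg_j(Y_j)\Big\}+\sum_j(Fg_j)^2 .$$
Thus $I+\mathbf T\ge\tau I$.

Let $\Omega$ multiply the $j$th component by $\omega_j=(1+|s_j-s_i|/\Lambda)^a$, where $\Lambda\ge1$. Then
$$|\omega_j/\omega_l-1|\le(1+|s_j-s_l|/\Lambda)^a-1\le a\Lambda^{-1}\langle s_j-s_l\rangle^a .$$
Since $b-a>p$, Schur's test and (A.4) give $\|\Omega\mathbf T\Omega^{-1}-\mathbf T\|\le C/\Lambda$. Choose $\Lambda$ to make this at most $\tau/2$. Then $\|\Omega(I+\mathbf T)^{-1}\Omega^{-1}\|\le2/\tau$.

For bounded $e$, the $L^2$ solution of $(I+\mathbf T)g=e$ has a unique version satisfying $g=e-\mathbf Tg$ pointwise. Use the last bound, (A.4), and Schur's test with $\langle s_j-s_i\rangle\le\langle s_l-s_i\rangle\langle s_j-s_l\rangle$. We obtain
$$\sum_j\langle s_j-s_i\rangle^{2a}\|g_j\|^2\le C\sum_j\langle s_j-s_i\rangle^{2a}\|e_j\|^2 \tag{A.5}$$
for both norms $\|\cdot\|_\infty$ and $\|\cdot\|_\beta$. Taking $e_j=T_{s_i-s_j}\varphi$ proves the first assertion.

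For the second, write $m_{i\cdot}=(m_{ij})_{j\in D_i}$ and note that
$$(I+\mathbf T')(m_{i\cdot}-m'_{i\cdot})=e-e'-(\mathbf T-\mathbf T')m_{i\cdot}.$$
The $j$th component on the right has supremum norm at most
$$\rho(\theta,\theta')\Big\{\langle s_j-s_i\rangle^{-b'}+\sum_l\langle s_j-s_l\rangle^{-b'}\|m_{il}\|_\beta\Big\}.$$
As $b'-a>p$, Schur's test, the first assertion and (A.5) for $\theta'$ complete the proof. □

**Lemma 3.** *For $0<\epsilon\le1$, the set $\Theta$ contains an $\epsilon$-net for $\rho$ of log-cardinality at most $C\epsilon^{-\kappa}$.*

**Proof.** We first cover $\mathcal H$ by piecewise polynomials, following Birman and Solomyak [2]. At stage $n$, use the largest dyadic boxes with $\delta_1^\gamma,\delta_2^\beta\le2^{-n}$. These partitions are nested, and there are at most $C2^{n\kappa}$ boxes.

Suppose $\psi\in\mathcal H$ has been approximated within $3\cdot2^{-(n-1)}$ at stage $n-1$. On each new box, a polynomial correction bounded by $8\cdot2^{-n}$ reduces the error to $2\cdot2^{-n}$. This correction can be specified within $2^{-n}$ by a bounded number of choices. Summing over the stages shows that the uniform $\epsilon$-entropy of $\mathcal H$ is at most $C\epsilon^{-\kappa}$. It is zero for $\epsilon\geq1$. Covering each unit cube separately, the $\epsilon$-entropy of $\mathcal G$ in $\|\cdot\|_\circ$ is at most
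$$C\sum_{z\in\mathbb Z^p}(\epsilon\langle z\rangle^{b-b'})^{-\kappa}\le C\epsilon^{-\kappa}. \tag{A.6}$$

It remains to show that the second value argument and the unknown $F$ cost nothing more. For a dyadic interval $I$ with left endpoint $x_I$, put $\chi_{Iq}(x)=1_I(x)\{(x-x_I)/|I|\}^q$, $0\le q<k$. By telescoping its piecewise polynomial approximations, each $g$ with $\|g\|_\beta\le1$ has a uniformly convergent expansion
$$g=\sum_{n\ge0}\sum_{|I|=2^{-n}}\sum_qg_{Iq}\chi_{Iq},\qquad|g_{Iq}|\le C2^{-n\beta}.$$

Put $\epsilon_n=\epsilon2^{n\beta_1}$. We attach a finite record to $\theta$, consisting of the following items.

(i) Approximations of $F\varphi$ and of $T\varphi\in\mathcal G$ to accuracy $\epsilon$.

(ii) For each $n$ with $\epsilon_n<1$, the integers $N_I=\lceil2^nF(I)\rceil$, $|I|=2^{-n}$. Their sum is at most $2^{n+1}$, so there are at most $8^{2^n}$ possibilities.

(iii) For the same $n$, and each $I,q$ with $N_I>0$, an $\epsilon_n$-approximation of $(2^n/N_I)T\chi_{Iq}$. This function lies in $\mathcal G$ by (A.4).

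By (A.6) and $\beta_1\kappa>1$, the logarithm of the number of records is at most
$$C\epsilon^{-\kappa}+C\sum_n2^n\epsilon_n^{-\kappa}\le C\epsilon^{-\kappa}.$$
If $\theta$ and $\theta'$ have the same record, then
$$\sum_{|I|=2^{-n}}\sum_q\|(T-T')\chi_{Iq}\|_\circ\le C\epsilon_n$$
for every $n$. For $\epsilon_n<1$ this follows from (ii) and (iii), and for $\epsilon_n\ge1$ from (A.4). Therefore
$$\rho(\theta,\theta')\le C\epsilon+C\sum_n2^{-n\beta}\epsilon_n\le C\epsilon .$$
Choose one member of $\Theta$ for each record that occurs, and rescale $\epsilon$. □

We now prove the theorem. By Lemma 2 and (C1),
$$\|m^r\|\le C_12^{-r(a-p)},\qquad\|m^r-m'^r\|\le C_12^{-r(a-p)}\rho(\theta,\theta').$$
The first bound holds with a constant independent of the grid point. Hence $L\le C$.

Suppose first that $(\beta,\gamma)$ is a grid point. Put $\varepsilon=N^{-1/(2+\kappa)}$ and $A_r=C_1r^22^{-r(a-p)}/\varepsilon$. If $A_r\le1$, take $f^r=0$, for which $\log\{1/\pi_r(0)\}\le2\cdot4^{-rp}$. If $A_r>1$, take the net point $f^r$ nearest to $m^r$. Lemma 3 with $\epsilon=1/A_r$ gives
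$$\log\{1/\pi_r(f^r)\}\le C(A_r^\kappa+r+\log N)\le C(A_r^\kappa+rA_r^{\kappa_1}\log N).$$
In both cases $\|f^r-m^r\|\le\varepsilon/r^2$.

By (A.3) and $|\mathcal C_r|\le C2^{rp}$, the remainder in Theorem 1 is at most
$$C(1+\varepsilon^{-\kappa}+\varepsilon^{-\kappa_1}\log N)\le C\varepsilon^{-\kappa}.$$
The predictor $f=\sum_rf^r$ is additive and uses only the sets $D_i$. Since $m$ is an orthogonal projection,
$$R(f,P)=R_{\rm add}(P)+N^{-1}\sum_i\mathrm E\{f_i(Y)-m_i(Y)\}^2\le R_{\rm add}(P)+4\varepsilon^2 .$$
The excess risk of $\widehat g$ is therefore at most $4\varepsilon^2+C\varepsilon^{-\kappa}/N\le C\varepsilon^2$.

For general $(\beta,\gamma)$, round both coordinates down to the grid. This enlarges the class, preserves (3.1), and increases $\kappa$ by $O(1/\log N)$. The rate changes by a bounded factor. For large $N$ the same $b',\kappa_1,\beta_1$ can be used, so the constants above stay bounded. For the remaining $N$, use $R(\widehat g,P)\le L^2$. □

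### A.3. Proof of Theorem 3

Put $\varepsilon=N^{-1/(2+\kappa)}$. Take powers of two $\delta$ and $K$ with $\delta^\gamma\asymp K^{-\beta}\asymp\varepsilon$, so that
$$N\varepsilon^2\delta^p/K\asymp1. \tag{A.7}$$
Let $t>0$ be a small constant. The constants $C$ and $c_0$ below do not depend on $t$. We may assume $r_0\le1/4$.

*Construction.* Divide $S=[-1/2,1/2)^p$ into cells of side $\delta$ with centres $z$. Put $\chi_z(v)=\chi\{(v-z)/\delta\}$, where $0\le\chi\le1$ is smooth, nonzero and supported in the interior of $S$. Put $\psi_n(x)=\psi(Kx-n)$, $0\le n<K$, where $\psi$ is smooth, nonzero and supported in $(0,1)$, with $|\psi|\le1$ and $\int\psi=0$.

Choose at least $c_0\delta^{-p}$ disjoint cubes $Q$ of side $3\delta$ within distance $r_0/2$ of $h_*$, one of them centred at $h_*$. For signs $\omega=(\omega_{Qn})$, define
$$u_\omega(h,x)=t\varepsilon\sum_{Q,n}\omega_{Qn}1_Q(h)\psi_n(x).$$

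Let $\Pi$ consist of the points of a unit-rate Poisson process that have no other point within distance $2|h_*|+2$. It has intensity $\lambda>0$. The sets $o+S$ and $o+h_*+S$, $o\in\Pi$, are disjoint, and each contains at most one site. Call $(i,j)$ *linked* if $s_i\in o+S$ and $s_j\in o+h_*+S$ for some $o\in\Pi$.

Given $\Pi$, let the linked pairs and the remaining observations be independent. The latter are uniform. A linked pair has density
$$1+\chi_z(s_i-o)\,u_\omega(s_j-o-z,y_i)(2y_j-1), \tag{A.8}$$
where $z$ is the centre of the cell containing $s_i-o$. Denote the unconditional law by $P_\omega$.

*Membership of the class.* Given $\Pi$, all marginals are uniform, and the maximal correlation within a pair is at most $t\varepsilon$. So (C3) holds for small $t$. By Campbell's formula, (2.1) holds with $c(h,x,y)=c_1(h,x,y)+c_1(-h,y,x)$, where
$$c_1(h,x,y)=\lambda(2y-1)\sum_z\int_{h_*+S}\chi_z(v-h)\,u_\omega(v-z,x)\,\mathrm dv .$$
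The function $c_1$ vanishes unless $|h-h_*|\le1$. In the variables $(h/\delta,Kx)$, all derivatives of $c$ up to order $k$ are bounded by $Ct\varepsilon$. On a box with sides $\delta_1$ and $\delta_2$, Taylor's formula gives a polynomial approximation with error at most
$$Ct\varepsilon\min\{1,(\delta_1/\delta+K\delta_2)^k\}\le Ct(\delta_1^\gamma+\delta_2^\beta).$$
Thus $P_\omega\in\mathcal P(\beta,\gamma)$ for small $t$.

*The additive risk.* Suppose $h=s_j-s_i$ lies in the central subcube of side $\delta$ of some $Q$. Then $\chi_z(v-h)\ne0$ implies $v-z\in Q$. Hence
$$\mathrm E(Y_j-\tfrac12\mid Y_i=x)=A(h)\,t\varepsilon\sum_n\omega_{Qn}\psi_n(x), \tag{A.9}$$
where
$$A(h)=\frac\lambda6\int_{h_*+S}\sum_z\chi_z(v-h)\,\mathrm dv\ge c_0 .$$
By richness there are at least $c_0N$ such pairs. By separation their indices $j$ are distinct. Use (A.9) to predict at these sites, and use $1/2$ elsewhere. This shows that
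$$R_{\rm add}(P_\omega)\le\tfrac1{12}-c_0t^2\varepsilon^2 . \tag{A.10}$$

*The risk of any predictor.* Draw the signs independently and uniformly, and reveal $\Pi$. Say that a linked pair has type $Q$ if $s_j-o-z\in Q$. Its lag is then within $\delta/2$ of $Q$, so there are at most $CN\delta^p$ pairs of each type. Flipping $\omega_{Qn}$ affects only pairs of type $Q$. It changes each of their laws by at most $2t^2\varepsilon^2/K$ in squared Hellinger distance.

Let $\widehat\omega_{Qn}$ be the posterior mean given $\Pi$ and any part of the data. Its second moment can only increase if we reveal all the data and the other signs. Let $p_\pm$ be the two resulting likelihoods. By subadditivity of squared Hellinger distance and (A.7),
$$\mathrm E\,\widehat\omega_{Qn}^2\le\mathrm E\int\frac{(p_+-p_-)^2}{2(p_++p_-)}\le\mathrm E\int(\sqrt{p_+}-\sqrt{p_-})^2\le Ct^2 . \tag{A.11}$$

Given $\Pi$ and all observations outside a pair of type $Q$, that pair has density (A.8) with $\omega$ replaced by $\widehat\omega$. Its marginals are uniform. By the Cauchy–Schwarz inequality, the conditional mean of either member given the other has variance at most $t^2\varepsilon^2K^{-1}\sum_n\widehat\omega_{Qn}^2$. At all sites outside typed pairs, the conditional mean is $1/2$. So every predictor satisfies
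$$\mathrm E_\omega R(g,P_\omega)\ge\tfrac1{12}-Ct^4\varepsilon^2 .$$
Together with (A.10), this proves the lower bound for small $t$.

Equations (A.9) and (A.11) also show that the single component at lag $h_*$ has integrated Bayes risk at least $c_0t^2\varepsilon^2(1-Ct^2)$. This is the claim made after Theorem 4.

*Extension to a stationary field.* Let $\gamma\ge p/2$, so that $\varepsilon^2\delta^{-p}\le C$. Attach independent uniform variables $X_z$, one for each cell, to every $o\in\Pi$. Given all these variables, let the $Y(s)$, $s\in\mathbb R^p$, be independent with the following laws.

For $s$ in cell $z$ of $o+S$, let $Y(s)=X_z$ with probability $\chi_z(s-o)$, and let it be uniform otherwise. For $s\in o+h_*+S$, give $Y(s)$ the density $1+(2y-1)\Psi(s)$, where
$$\Psi(s)=\tfrac12\operatorname{Im}\prod_z\{1+2\mathrm i\,u_\omega(s-o-z,X_z)\}$$
is formed from a complex product of the kind used by Salem and Zygmund [20]. Elsewhere let $Y(s)$ be uniform.

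These are valid laws for small $t$, because $|\Psi|\le\frac12\exp(2t^2\varepsilon^2\delta^{-p})\le1$. The factors of the product are independent with mean one. Hence $\mathrm E\Psi(s)=0$ and $\mathrm E\{\Psi(s)\mid X_z\}=u_\omega(s-o-z,X_z)$. It follows that linked pairs have density (A.8), and the field has law $P_\omega$ at the sites. The construction is translation invariant and uses the marked Poisson process only within a fixed distance of $s$. The field is therefore strictly stationary and finitely dependent. □

### A.4. Proof of Theorem 4

Put $\varepsilon=N^{-1/(2+\kappa)}$. By Markov's inequality for derivatives, a polynomial with supremum one on a cube has modulus at least $1/2$ on a subcube of fixed relative size. Richness therefore bounds the normalized local least-squares matrix from below. Consequently
$$\sum|w_{ii'}|\le C,\qquad\sum w_{ii'}^2\le C/(N\delta^p).$$
The weights reproduce polynomials, so (C2) gives
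$$\sup_{x,y}\Big|\sum w_{ii'}(h)\,c(s_{i'}-s_i,x,y)-c(h,x,y)\Big|\le C\delta^\gamma . \tag{A.12}$$
Each site occurs in a bounded number of these pairs. By (C5), Schur's test and boundedness of $c$,
$$\operatorname{var}\Big\{\sum w_{ii'}g(Y_i)g'(Y_{i'})\Big\}\le\frac{C\,Fg^2\,Fg'^2}{N\delta^p},\qquad\operatorname{var}(\widehat Fg)\le\frac{C\,Fg^2}N . \tag{A.13}$$

Define $\Gamma_{jj}(g,g')=F(gg')$ and $\Gamma_{jl}(g,g')=F(g\,T_{h_l-h_j}g')$ for $j\ne l$. Let $e_1,\dots,e_{kK}$ be an orthonormal basis of $\mathcal V_K$ in $L^2(F)$. By (C4), $\sum_ne_n^2\le CK$.

Apply (A.13) to the stochastic terms, and (A.12) with Bessel's inequality to the bias. For the centring terms use $\sum_n(Fe_n)^2\le1$ and $\sum_n(\widehat Fe_n-Fe_n)^2=O_p(K/N)$. For uniformly bounded nonrandom $g'$, this yields
$$\sum_n\{(\widehat\Gamma-\Gamma)_{jl}(e_n,g')\}^2=O_p\Big(\frac K{N\delta^p}+\delta^{2\gamma}\Big)=O_p(\varepsilon^2), \tag{A.14}$$
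$$\sum_{n,n'}\{(\widehat\Gamma-\Gamma)_{jl}(e_n,e_{n'})\}^2=O_p\Big(\frac{K^2}{N\delta^p}+\delta^{2\gamma}\Big)=O_p(\varepsilon^{2-1/\beta})=o_p(1). \tag{A.15}$$

Write $\Gamma(g,g')=\sum_{j,l\ge1}\Gamma_{jl}(g_j,g'_l)$, and similarly for $\widehat\Gamma$. By (C3) for the pattern, $\Gamma(g,g)\ge\tau\|g\|_2^2$. By (A.15), with probability tending to one, $\widehat\Gamma(g,g)\ge\tau\|g\|_2^2/2$ on $\mathcal V_K^d$. On this event (2.4) is a symmetric positive definite system. Its solution is unique, and backfitting, which is the block Gauss–Seidel method, converges.

Lemma 2 gives $\|m_j\|_\beta\le C$. Choose $m^K\in\mathcal V_K^d$ uniformly within $CK^{-\beta}$ of $m$, and put $\Delta=\widehat m-m^K$. The two sets of normal equations give
$$\widehat\Gamma(\Delta,\Delta)=\sum_j(\widehat\Gamma-\Gamma)_{j0}(\Delta_j,\varphi)-(\widehat\Gamma-\Gamma)(\Delta,m^K)+\Gamma(\Delta,m-m^K).$$
By (A.14), the right side is $O_p(\varepsilon)\|\Delta\|_2$. Hence $\|\widehat m-m\|_2=O_p(\varepsilon)$. □

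### A.5. Proof of Theorem 5

*Upper bound.* Put $\Lambda=1+2L$ and $\eta=\{\log M/(N\Lambda^2)\}^{1/3}$. Let $w_n(y)\propto\exp\{-\eta\mathcal L(f^n,y)\}$. Write $y^{(i)}$ for $y$ with its $i$th entry replaced by zero. Define
$$g_i(y)=\sum_nw_n(y^{(i)})f^n_i(y),\qquad\bar g_i(y)=\sum_nw_n(y)f^n_i(y).$$
Then $g$ is a predictor. Let $\sigma_i^2$ be the variance of $f_i^n(y)$ under $w(y)$. As in (A.2),
$$\sum_i\{(y_i-\bar g_i)^2+\sigma_i^2\}\le\min_n\mathcal L(f^n,y)+\eta^{-1}\log M .$$

The influence bound gives $|\mathcal L(f^n,y)-\mathcal L(f^n,y^{(i)})|\le\Lambda$. If $2\eta\Lambda\le\log2$, then (A.1) yields $|g_i-\bar g_i|\le\sqrt2\,\eta\Lambda\sigma_i$. Therefore
$$(y_i-g_i)^2-(y_i-\bar g_i)^2\le2\sqrt2\,\eta\Lambda\sigma_i\le\sigma_i^2+2\eta^2\Lambda^2 .$$
The regret is thus at most $\eta^{-1}\log M+2N\eta^2\Lambda^2=3N\eta^2\Lambda^2$. If $2\eta\Lambda>\log2$, it is at most $N\le9N\eta^2\Lambda^2$. In both cases the bound follows from $N\eta^2\Lambda^2=N^{1/3}(\Lambda\log M)^{2/3}$ and $\Lambda\le3L$.

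*Lower bound.* Put
$$n=\lfloor\log_2M\rfloor,\qquad m=\lfloor\{N/(3nL)\}^{2/3}\rfloor,\qquad D=\lceil2L\sqrt m\rceil .$$
Then $m\ge1$ and $nmD\le N$. Form $n$ groups, each consisting of $m$ blocks of $D$ indices, with all blocks disjoint. For $\omega\in\{-1,1\}^n$ and $i$ in a block $W$ of group $l$, set
$$f^\omega_i(y)=\frac12+\frac L{2D}\,\omega_l\prod_{j\in W\setminus\{i\}}(2y_j-1).$$
Set $f_i^\omega=1/2$ at the unused indices. These $2^n\le M$ predictors take values in $[0,1]^N$ and have influence at most $L$.

Let $y$ be uniform on $\{0,1\}^N$. Every predictor then has expected loss at least $N/4$. Let $S_l$ be the sum of the parities $\prod_{j\in W}(2y_j-1)$ over the blocks of group $l$. Direct expansion gives
$$\min_\omega\mathcal L(f^\omega,y)=\frac N4-\frac L2\sum_{l=1}^n|S_l|+\frac{nmL^2}{4D}.$$
Each $S_l$ is a sum of $m$ independent signs, so $\mathrm E|S_l|\ge(m/3)^{1/2}$. The expected regret of every predictor is therefore at least
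$$nL\sqrt m\Big(\frac1{2\sqrt3}-\frac18\Big)\ge c_0N^{1/3}(L\log M)^{2/3}. \qquad\square$$
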